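\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\uq}{U_q(\mathfrak{sl}_n)}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{All the relations among $\uq$ webs on a fixed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper answers a question which Morrison's thesis settles for a single polygon, and which the presentation theorem of Cautis, Kamnitzer and Morrison does not address:
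\begin{quote}
Fix a planar graph. What are the linear relations among the $\uq$ webs obtained by labelling its edges?
\end{quote}
I show that they are spanned by the Kekul\'e relations at the individual faces. This holds for every graph, every $n$ and every boundary, over any commutative ring in which $q$ is invertible. Thus any relation among webs can be derived without leaving a graph that carries them. The corresponding statement on a torus is false.

The proof dualises the Kekul\'e relations into divisibility conditions in a quantum torus. These conditions survive the local moves on planar graphs, so it is enough to treat reduced graphs. There we branch from $n$ to $n-1$ by dividing by a distinguished perfect matching.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Webs are labelled planar diagrams, and a functor $\Rep$ turns each of them into an intertwiner between tensor products of fundamental representations of $\uq$. Morrison \cite{Mor} found three families of elements of its kernel: the $I=H$, square-switch and Kekul\'e relations. For one polygon the thesis determines the kernel exactly, showing that the Kekul\'e relations span all relations among the labellings of its sides \cite[Theorem 5.3.2]{Mor}. For diagrams with more faces it offers a computer search on two adjacent hexagons, and the conjecture that the three families generate the kernel as a pivotal ideal.

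That conjecture was proved by Cautis, Kamnitzer and Morrison \cite{CKM}, and Elias \cite{El} obtained a presentation over $\Z[q^{\pm1}]$. A presentation allows a derivation to pass through arbitrary auxiliary webs, with new edges and new faces. It does not describe the relations that hold on a given graph. Our main result does.

\begin{thm*}[Theorem \ref{thm:main}]
Let $G$ be a bipartite graph in a disc, and erase the edges which lie in no matching. Over any commutative ring containing the unit $q$, the kernel of $\Rep$ on the span of the $n$-webs on $G$ is spanned by the Kekul\'e relations
\[
\sum_{t\ge0}(-1)^t\qb{m+t-1}{t}\,(w-t\alpha_F).
\]
Here $F$ is a bounded face of a component of $G$, with $2r$ sides, $w$ is a web, and $m=\sum_{e\in\bdy F}w(e)-(r-1)n$. The vector $\alpha_F$ is alternately $+1$ and $-1$ around $F$. There is one relation whenever $m>0$ and $w+m\alpha_F$ has a negative label.
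\end{thm*}

So no relation on $G$ needs more than the relations at its faces, even at roots of unity. This contains both Morrison's polygon theorem and the completeness of the three families; see \S\ref{sec:earlier}. Theorem \ref{thm:image} then describes the relations between webs on different graphs. In \S\ref{sec:examples} we'll see that neither the disc nor the erasing of edges can be dispensed with.

Here is the idea. A linear functional on webs can be written as a polynomial in edge variables, living in a quantum torus. It kills the Kekul\'e relations exactly when it satisfies one divisibility condition for each face. It factors through $\Rep$ exactly when it is a polynomial in the dimer partition functions of $G$. We must show that these two algebras agree. Both are invariant under Postnikov's local moves, so we may take $G$ reduced. By induction a functional is of the right kind on each proper subgraph. After gluing these restrictions and subtracting, what remains is divisible by a single matching, and the quotient is a functional for $n-1$. This last step is a form of the branching method of \cite{Mor}.

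\subsection{The first few values of $n$}
For $n=1$ a web is a matching, and a Kekul\'e relation identifies two matchings which differ by rotating around one face. The theorem then says that such rotations connect all matchings with a given boundary, a classical fact \cite{Thu,Pro}. For $n=2$ the relations push a strand across a face and evaluate a circle. For $n=3$ they include Kuperberg's circle, bigon and square relations \cite{Kup}, and for $n=4$ they include Kim's hexagon relation \cite{Kim}.

\section{The diagrams}

\subsection{Webs on a graph}
A \emph{graph} will be a finite graph drawn in a disc, possibly with multiple edges. Its vertices are black or white, and every edge joins opposite colours. The boundary circle carries vertices $1,\dots,N$ in order, where $N=0$ is allowed. Each of these has degree $0$ or $1$, and no edge joins two of them. The other vertices are \emph{interior}.

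An \emph{$n$-web} on $G$ is a labelling $w$ of the edges by nonnegative integers which sum to $n$ at every interior vertex. A $1$-web is called a \emph{matching}, and is identified with a set of edges. By K\"onig's edge-colouring theorem, every $n$-web is a sum of $n$ matchings.

Orient the edges from white to black. The trivalent vertices and the tags of \cite{Mor} are then the interior vertices of degree $3$ and $2$; a circle with no vertices can be given two tags. A vertex of higher degree stands for a tree of trivalent ones, and by $I=H$ the choice of tree affects only a sign. Edges labelled $0$ are invisible. This way of recording webs comes from \cite{FLL}; they are the `multiwebs' of \cite{DKS}.

If $j$ is the label of the edge at the boundary vertex $p$ (or $j=0$ if there is no edge), the \emph{boundary label} $\lambda_p$ is $j$ when $p$ is black and $n-j$ when $p$ is white. For a matching put $\bdy M=\{p:\lambda_p=1\}$. The size $k$ of $\bdy M$ depends only on $G$.

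Call $G$ \emph{covered} if it has a matching and every edge lies in one. An edge in no matching has label $0$ in every web, so for $n\ge1$ nothing is lost by erasing it. Call $G$ \emph{clean} if it is covered and every interior vertex is connected to the boundary. In a clean graph, any interior vertex of degree $1$ is adjacent to the boundary.

Let $L=L(G)$ be the lattice of integer labellings $a$ of the edges, each equipped with a \emph{degree} $|a|\in\Z$, such that the labels at every interior vertex sum to $|a|$. If $G$ is covered then $L$ is generated by the matchings, since adding a large multiple of the sum of all matchings turns any element into a web.

\subsection{Polygonal webs}
A \emph{polygon} of a covered graph is a bounded face, in the plane, of one of its connected components. For a clean graph, the polygons are just the faces not touching the boundary circle.

\begin{lem}\label{lem:simple}
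Every polygon of a covered graph is bounded by a simple cycle.
\end{lem}
\begin{proof}
Otherwise some simple closed curve through the face meets the component in a single vertex $v$, with edges at $v$ on both sides. Whether a matching pairs $v$ with a vertex inside the curve is decided by the parity of the number of vertices of the component lying inside. So the edges on one side lie in no matching.
\end{proof}

Let $F$ be a polygon with $2r$ sides, and walk around it counterclockwise. Define $\alpha_F\in L$, of degree $0$, to be $+1$ on the sides traversed from white to black, $-1$ on the other sides, and $0$ elsewhere. The \emph{curvature} of $a\in L$ at $F$ is
\[
m_F(a)=\sum_{e\in\bdy F}a(e)-(r-1)|a|.
\]
It is constant on each line $a+\Z\alpha_F$. The webs on such a line, if there are any, form an interval $w_0,\dots,w_d$ with $w_s=w_0+s\alpha_F$.

We use balanced $q$-binomials, and put $P_m(Y)=\sum_{t\ge0}\qb mt Y^t$ for $m\in\Z$. For $m\geq 0$ the $q$-binomial theorem gives
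\begin{equation}\label{eq:P}
P_m(Y)=\prod_{j=0}^{m-1}(1+q^{m-1-2j}Y),\qquad P_{-m}(Y)=P_m(Y)^{-1},
\end{equation}
and $\qb{-m}{t}=(-1)^t\qb{m+t-1}{t}$ when $m>0$.

\begin{defn}
The \emph{Kekul\'e relations} on an interval $w_0,\dots,w_d$ of curvature $m>0$ are
\begin{equation}\label{eq:kekule}
\sum_{t=0}^{s}(-1)^t\qb{m+t-1}{t}\,w_{s-t},\qquad d-m<s\le d,\quad s\geq 0.
\end{equation}
Given a commutative ring $R$ and $q\in R^\times$, write $W_n(G)$ for the free $R$-module on the $n$-webs on $G$. Write $K_n(G)$ for the span of the Kekul\'e relations, over all polygons and all intervals.
\end{defn}

In the flow labels of \cite{Mor}, the interval is the family $\mathcal P^n_{a,b;l}$ and $m=n+\Sigma a-\Sigma b$. Over $\Q(q)$, and up to the signs of the webs, \eqref{eq:kekule} spans Morrison's space $\mathcal{APR}^n_{a,b}$: the annihilator found in Lemma \ref{lem:dual} below is the one computed there. The spanning set \eqref{eq:kekule} has unit leading coefficients, which matters over a general ring.

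\subsection{Moves and positroids}
There are two \emph{moves} on clean graphs, and one reduction.
\begin{itemize}
\item[(M1)] Split an interior vertex into two of the same colour, each keeping at least one edge, and join them by a path of length two. Or subdivide the edge at a boundary vertex (attach a leaf if it has no edge) and reverse the colour of that boundary vertex. The inverses of these are also allowed.
\item[(M2)] Let $F$ be a polygon with four sides $e_i=v_iv_{i+1}$, $i\in\Z/4$, where each $v_i$ has degree at least $3$. Delete the $e_i$. Inside $F$ add vertices $v_i'$, coloured oppositely to $v_i$, and edges $c_i=v_iv_i'$ and $e_i'=v_i'v_{i+1}'$.
\item[(R)] Delete one side of a polygon with two sides.
\end{itemize}
These preserve cleanness, as we'll check in Proposition \ref{prop:moves}. The moves are the bipartite form of Postnikov's. A clean graph is \emph{reduced} if no sequence of moves makes (R) applicable. Moves preserve the number of faces and (R) lowers it, so every clean graph can be brought to a reduced one. Using (M1) we can also make it \emph{contracted}: every interior vertex has degree at least $3$, apart from bivalent vertices with both neighbours on the boundary.

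The set $\cP(G)=\{\bdy M\}$ is a \emph{positroid}. Positroids $y$ of rank $k$ index the cells of the totally nonnegative Grassmannian $\mathrm{Gr}_{\ge0}(k,N)$. The cell of $y$ consists of the points whose nonzero Pl\"ucker coordinates are those indexed by $y$. Write $I(y)$ for the lexicographically first member of $y$. We need the following known facts.
\begin{itemize}
\item[(P1)] Every positroid comes from a reduced graph, which is unique up to moves. Its number of faces is one more than the dimension of the cell \cite{Pos,FWZ}.
\item[(P2)] As positive weights on the edges of a covered graph $G$ vary, the Pl\"ucker coordinates $\sum_{\bdy M=I}\mathrm{wt}(M)$ sweep out the cell of $\cP(G)$. If $G$ is reduced, this is a homeomorphism from the weights, modulo rescaling at interior vertices, to the cell \cite{Pos,PSW}.
\item[(P3)] The closure of the cell of $y$ is the union of the cells of the positroids $z\subseteq y$ \cite{Pos,KLS}. It is homeomorphic to a closed ball, with the cell of $y$ as its interior \cite{GKL}.
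\item[(P4)] A reduced graph $G$ has exactly one matching with boundary $I(\cP(G))$. Equivalently, it has an acyclic perfect orientation with that source set \cite[Lemma 3.2]{PSW}; see also \cite{MS}.
\item[(P5)] Given a positroid $z$ and a set $I$, if some positroid $y\supseteq z$ has $I(y)=I$, then there is a least such $y$. We call it $z^I$.
\end{itemize}
To see (P5), recall from \cite[\S3]{KLS} that the positroids of rank $k$, under reverse inclusion, form a lower ideal in the Bruhat order on affine permutations. The permutation $f$ of $y$ satisfies $f(\Z_{\le0})=\Z_{\le0}\cup I(y)$. So fixing $I(y)$ fixes a coset of the parabolic subgroup $S_N$. A nonempty intersection of a lower Bruhat interval with a parabolic coset has a greatest element \cite{OR}.

\subsection{Three lemmas on reduced graphs}
Throughout this subsection $G$ is reduced and contracted. By a \emph{subgraph} we'll mean a covered graph obtained from $G$ by deleting edges.

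\begin{lem}\label{lem:fibres}
\begin{enumerate}
\item[(a)] If $H$ is a subgraph, each positroid $z\subseteq\cP(H)$ is the positroid of a subgraph of $H$.
\item[(b)] Every proper subgraph has a smaller positroid than $G$.
\item[(c)] Any two subgraphs with the same positroid $y$ are connected by a chain of inclusions and reverse inclusions among subgraphs with positroid $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For a subgraph $H$, let $Z_H$ be the set of probability distributions on its matchings which are proportional to $\mathrm{wt}(M)$ for some positive edge weights. The subgraphs correspond to the faces of the matching polytope of $G$, and $Z=\bigsqcup_HZ_H$ is the nonnegative part of the toric variety of that polytope \cite{PSW}. In particular $Z$ is compact, and $\overline{Z_H}=\bigsqcup_{H'\subseteq H}Z_{H'}$. Summing over matchings with equal boundary gives a continuous map $\mu:Z\to\mathrm{Gr}_{\ge0}(k,N)$. By (P2) it takes $Z_H$ onto the cell of $\cP(H)$.

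By compactness $\mu(\overline{Z_H})$ is the closed cell, so (P3) gives (a). Next, $\mu$ is a homeomorphism from the dense set $Z_G$ to the open cell $B^\circ$ of $G$. A sequence in $Z_G$ whose images converge in $B^\circ$ therefore converges in $Z_G$. Hence $\mu^{-1}(B^\circ)=Z_G$, which is (b).

For (c), take a point $p$ in the cell of $y$. By (P3) it has a decreasing basis of neighbourhoods $B_j$ in the closed cell of $G$ such that each $B_j\cap B^\circ$ is connected. The closures of the sets $\mu^{-1}(B_j\cap B^\circ)$ are nested, compact and connected. Their intersection is $\mu^{-1}(p)$, which is therefore connected. It meets $Z_H$ exactly when $\cP(H)=y$. If these $H$ fell into two classes with no inclusions between them, the fibre would split into two disjoint nonempty closed sets.
\end{proof}

Given a matching $M$, direct its edges from white to black and all other edges from black to white. A white interior vertex then has one outgoing edge, and a black one has one incoming edge. An edge at the boundary vertex $p$ points towards $p$ exactly when $p\in\bdy M$. The other matchings are obtained from $M$ by switching along disjoint directed cycles and directed paths between boundary vertices.

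\begin{lem}\label{lem:flat}
The matching $M$ of \textup{(P4)} has $m_F(M)=0$ for every polygon $F$.
\end{lem}
\begin{proof}
There is no directed cycle, because $M$ is unique. A directed path from the boundary vertex $i$ to the boundary vertex $j$ has $i>j$, because switching it replaces $j$ by $i$ in $\bdy M$. So if we add edges $i+1\to i$ along the boundary, for $1\le i<N$, we get a connected acyclic plane graph. Say it has $v$ vertices, $e$ edges and $f$ faces, and hence $2e$ corners.

Call a corner \emph{mixed} if one of its edges is incoming and the other outgoing. Every vertex other than $1$ and $N$ has at least two mixed corners. Every face has an even number of unmixed corners, and at least two by acyclicity. Since $2(v-2)+2f=2e$, each face has exactly two. On a polygon $F$ with $2r$ sides the number of unmixed corners is $2r-2|M\cap\bdy F|=2-2m_F(M)$.
\end{proof}

\begin{lem}\label{lem:deletion-clean}
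For every edge $e$ of $G$, the graph $G\setminus e$ is clean.
\end{lem}
\begin{proof}
This is clear if $e$ ends at a bivalent vertex, whose component is then a single strand. Suppose it does not. Every edge of $G$ lies in some matching and is missed by another. Choose a matching $M$ missing $e$, direct the edges accordingly, and identify all boundary vertices to one point $\infty$. Every edge then lies on a directed cycle, so the directed graph is strongly connected. It suffices to show that it remains so without $e$.

If not, some strong component $S\not\ni\infty$ of $G\setminus e$ has no entering edges, or no leaving edges. By symmetry assume the former, so that $e$ is the only edge of $G$ entering $S$. The set $S$ is not a single vertex: the edge entering a black vertex lies in $M$, and a white endpoint of $e$ has at least two incoming edges. So $S$ contains a cycle.

Let $D$ be a small disc around the graph induced on $S$, together with everything that graph encloses. Each of the $p$ edges crossing $\bdy D$ ends on $S$, so exactly one of them points inwards. The part of $G$ inside $D$ is connected. It is reduced, because moves inside $D$ are moves on $G$. Its cell lies in $\mathrm{Gr}(p-1,p)$, so by (P1) it has at most $p$ faces. But it has $p$ faces along $\bdy D$ and at least one polygon, a contradiction.
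\end{proof}

\section{The representation theory we need}

\subsection{A turning form}
Open up the boundary circle into a horizontal line, met perpendicularly by the edges. Given matchings $M,M'$, direct $M\setminus M'$ from white to black and $M'\setminus M$ from black to white. This produces disjoint oriented loops and arcs. Let $\omega(M,M')$ be their total turning number, so a loop contributes $\pm1$ and an arc $\pm\frac12$.

\begin{lem}\label{lem:omega}
For covered $G$, the function $\omega$ extends to a skew bilinear form $L\times L\to\frac12\Z$. For every polygon $F$ we have $\omega(\alpha_F,b)=m_F(b)$.
\end{lem}
\begin{proof}
Draw the edges smoothly, leaving each vertex in distinct directions. Let $\rho_e$ be the angle through which $e$ turns when traversed from white to black. For distinct edges $e,e'$ at $v$, let $\tau_v(e,e')+\pi\in(0,2\pi)$ be the counterclockwise angle from $e$ to $e'$, and put $\tau_v(e,e)=0$. A path arriving along $e$ and leaving along $e'$ turns through $\tau_v(e,e')$. Let $\epsilon_v$ be $1$ for black vertices and $-1$ for white ones. The extension is
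\[
2\pi\,\omega(a,b)=\sum_e\rho_e\bigl(|b|\,a(e)-|a|\,b(e)\bigr)+\sum_{v\text{ interior}}\epsilon_v\sum_{e,e'\ni v}\tau_v(e,e')\,a(e)\,b(e').
\]
Take $a=\alpha_F$. The first sum is $|b|$ times the total turning of the sides of $F$, traversed counterclockwise. At a corner $v$ with interior angle $\gamma$, entered along $e$ and left along $e'$, the second sum contributes
\[
\sum_{e''\ni v}\bigl(\tau_v(e,e'')-\tau_v(e',e'')\bigr)b(e'')=-\gamma|b|+\pi\bigl(b(e)+b(e')\bigr).
\]
The turning of the sides and the $2r$ exterior angles $\pi-\gamma$ add up to $2\pi$. The total is thus $2\pi|b|-2\pi r|b|+2\pi\sum_{e\in\bdy F}b(e)$, as required.
\end{proof}

\subsection{The representation functor}
Let $\Lambda_n$ be the free module on tuples $[I_1,\dots,I_n]$ of subsets of $\{1,\dots,N\}$. Such a tuple is the standard basis vector $\bigotimes_p v_{\{i\,:\,p\in I_i\}}$ in a tensor product $\bigotimes_p\bigwedge^{\lambda_p}R^n$ of quantum exterior powers. We'll call the indices $i=1,\dots,n$ \emph{colours}.

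In these bases, each generating morphism of \cite{Mor,CKM} has entries $0$ or $\pm q^j$, where $j$ is a sum of contributions from pairs of colours. Along a diagram, the contributions of one pair add up to a turning number. The resulting state sum appears in \cite{MOY,Rob} for closed webs and in \cite{RT} for webs with boundary, and its signs can be absorbed by \cite[Lemma 5.4]{FLL}. Up to ordering the colours, and multiplying each web and each basis vector by a unit, it reads
\begin{equation}\label{eq:rep}
\Rep(w)=\sum_{M_1+\dots+M_n=w}q^{\sum_{i<j}\omega(M_i,M_j)}\,[\bdy M_1,\dots,\bdy M_n].
\end{equation}
I'll take \eqref{eq:rep} as the definition. The change of normalisation has no effect on whether the kernel is spanned by relations at single faces.

Each term of \eqref{eq:rep} involves $\frac12\sum_p\lambda_p(n-\lambda_p)$ arcs in total. So after multiplying by a power of $q^{1/2}$ depending only on $\lambda$, the map $\Rep:W_n(G)\to\Lambda_n$ is defined over $\Z[q^{\pm1}]$, and hence over $R$. Write $V_n(G)$ for its image.

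\subsection{A quantum torus}
For the rest of this section and throughout \S\ref{sec:tools}, work over a field $\kk$ containing $q^{1/2}\neq0$. Let $\cT$ be the algebra with basis $X^a$, $a\in L$, and product
\[
X^aX^b=q^{\omega(a,b)}X^{a+b}.
\]
It is graded by degree. We identify a functional $f$ on $W_n(G)$ with $\sum_wf(w)X^w\in\cT$. Put
\[
\Delta_I=\sum_{\bdy M=I}X^M,
\]
and let $A(G)$ be the subalgebra these elements generate. By \eqref{eq:rep}, the coefficient of $[I_1,\dots,I_n]$ in $\Rep$ is the functional $\Delta_{I_1}\cdots\Delta_{I_n}$. So $A_n(G)$ consists of the functionals which factor through $\Rep$.

Let $\alpha\in L$ be nonzero, with $\omega(\alpha,\cdot)$ integer-valued. On each line $a+\Z\alpha$, an element $f=\sum f_bX^b$ gives a Laurent polynomial $\sum_tf_{a+t\alpha}Y^t$, and $m=\omega(\alpha,a)$ is constant. Let $U_\alpha$ be the set of $f\in\cT$ for which this polynomial is divisible by $P_m(Y)$ on every line with $m>0$. Let $\Phi_\alpha$ be the operator, on series in the direction $\alpha$, which multiplies each line by $P_m(Y)$:
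\[
\Phi_\alpha(X^a)=\sum_{t\ge0}\qb{\omega(\alpha,a)}{t}X^{a+t\alpha}.
\]
The next lemma is a form of the mutation invariance of upper bounds in cluster algebras. Since we need it for every $q$ and in every characteristic, a proof is given in the appendix.

\begin{lem}\label{lem:mutation}
\begin{enumerate}
\item[(a)] $U_\alpha$ is a subalgebra, and $\Phi_\alpha^{-1}$ is an algebra isomorphism $U_\alpha\to U_{-\alpha}$.
\item[(b)] Let $\beta$ be another such vector, linearly independent of $\alpha$, and put $b=\omega(\beta,\alpha)$. For $f\in U_\alpha$,
\[
f\in U_\beta\iff\Phi_\alpha^{-1}f\in U_{\beta+\max(b,0)\alpha}.
\]
\end{enumerate}
\end{lem}

Let $U(G)$ be the graded algebra of all $f\in\cT$ which are supported on webs and lie in $U_{\alpha_F}$ for every polygon $F$.

\begin{lem}\label{lem:dual}
The annihilator of $K_n(G)$ is $U_n(G)$. Moreover $A(G)\subseteq U(G)$, so the Kekul\'e relations lie in the kernel of $\Rep$.
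\end{lem}
\begin{proof}
On an interval $w_0,\dots,w_d$ of curvature $m>0$, put $f(Y)=\sum_sf(w_s)Y^s$. The value of $f$ on \eqref{eq:kekule} is the coefficient of $Y^s$ in the power series $f(Y)/P_m(Y)$. These coefficients vanish for $d-m<s\le d$ exactly when $f(Y)\equiv g(Y)P_m(Y)\pmod{Y^{d+1}}$ with $\deg g\le d-m$. As $\deg f\le d$, this says that $P_m$ divides $f$.

A matching has $m_F(M)\le1$, with equality only if it contains every other side of $F$. Such matchings come in pairs $M,M+\alpha_F$ with the same boundary, and $P_1=1+Y$. So $\Delta_I\in U(G)$.
\end{proof}

Over $\kk$, the main theorem is therefore the equality $U(G)=A(G)$.

\section{Moves, deletion and branching}\label{sec:tools}

\subsection{Invariance under the moves}

\begin{prop}\label{prop:moves}
Let $G$ be clean, and obtain $G'$ by \textup{(M1)}, \textup{(M2)} or \textup{(R)}. Then $G'$ is clean, and there is a graded algebra isomorphism $U(G)\to U(G')$ taking each $\Delta_I$ to $\Delta_I$.
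\end{prop}
\begin{proof}
\emph{Move} (M1). The labels of the new edges are forced by those of the old. This identifies the lattices, the webs, the boundary labels and the vectors $\alpha_F$. It changes the curves defining $\omega$ only by an isotopy. Each new edge lies in a matching, since both halves of a split vertex keep an edge. There is nothing more to check.

\emph{Move} (M2). Put $\alpha=\alpha_F$, and number the sides so that $\alpha(e_1)=\alpha(e_3)=1$. For $a\in L(G)$ write $a_i=a(e_i)$ and $m=m_F(a)=\sum a_i-|a|$. Define $\varphi:L(G)\to L(G')$ by keeping the degree and all labels off the square, and setting
\[
\varphi a(c_i)=a_{i-1}+a_i,\qquad
\varphi a(e_1',e_2',e_3',e_4')=(a_3,\ a_4-m,\ a_1,\ a_2-m).
\]
This is a lattice isomorphism. If $F'$ is the new square, then $\varphi\alpha=-\alpha_{F'}$ and $m_{F'}(\varphi a)=-m$.

Consider a line $a+\Z\alpha$ whose labels off the square are nonnegative. Put
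\[
d=\min(a_1,a_3)+\min(a_2,a_4)=\min_i(a_{i-1}+a_i).
\]
If $d<0$, neither the line nor its image contains a web. If $d\ge0$, the webs on the line are $w_0,\dots,w_d$, and $\varphi(w_0+s\alpha)$ is a web exactly when $0\le s\le d-m$. Here $d-m=\min_i(|a|-a_{i-1}-a_i)$ is the least total label leaving the square at one of the $v_i$.

Take for $a$ twice the sum of all matchings. Since every $v_i$ has degree at least $3$, we get $d-m\ge2$. Then $\varphi(w_0+\alpha)$ has all labels positive, so $G'$ is clean.

Next, $\varphi$ preserves $\omega$. Indeed, it takes each matching not containing both $e_1$ and $e_3$ to a matching, by the local rules
\[
\emptyset\mapsto\{e_2',e_4'\},\qquad
\{e_i\}\mapsto\{c_i,c_{i+1},e_{i+2}'\},\qquad
\{e_2,e_4\}\mapsto\{c_1,c_2,c_3,c_4\}.
\]
For two such matchings, the curves have no loop inside the square, either before or after the move. They have two arcs there only for the pairs $(\{e_1\},\{e_3\})$, $(\{e_2\},\{e_4\})$ and $(\emptyset,\{e_2,e_4\})$, and in each of these cases the same endpoints are joined before and after. So the curves are isotopic. Finally $\omega(\varphi\alpha,\varphi a)=-m_{F'}(\varphi a)=\omega(\alpha,a)$, and these matchings generate $L$ together with $\alpha$.

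We claim that $\varphi\circ\Phi_\alpha^{-1}$ is the required isomorphism. On a line as above, $\Phi_\alpha^{-1}$ is a bijection from the elements of $U_\alpha$ supported in $[0,d]$ to the elements of $U_{-\alpha}$ supported in $[0,d-m]$. This deals with the support condition and with the polygon $F$.

Let $F_1\ne F$ be another polygon, becoming $F_1'$ in $G'$. By Lemma \ref{lem:simple} and the assumption on degrees, $F_1$ does not contain two adjacent sides of $F$. So $b=\omega(\alpha_{F_1},\alpha)=\sum_{e\in\bdy F_1}\alpha(e)$ is either the number of sides $e_1,e_3$ on $F_1$, or minus the number of sides $e_2,e_4$. Substitution gives
\[
\varphi\bigl(\alpha_{F_1}+\max(b,0)\alpha\bigr)=\alpha_{F_1'}.
\]
For example, if $F_1$ contains only $e_1$, the labels $(0,-1,1,-1)$ on the square become $-1,1,-1$ on $c_1,e_1',c_2$. If it contains only $e_2$, the labels $(0,1,0,0)$ become $1,-1,1$ on $c_2,e_2',c_3$. The remaining cases follow from these by symmetry and addition. Lemma \ref{lem:mutation}(b) now matches the conditions at $F_1$ and $F_1'$.

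Lastly, $\Phi_\alpha^{-1}$ sends $X^M+X^{M+\alpha}$ to $X^M$ when $M\supseteq\{e_2,e_4\}$. It fixes $X^M$ when $M$ contains one side of $F$, and sends it to $X^M+X^{M+\alpha}$ when $M$ contains none. Applying $\varphi$ to these terms lists each matching of $G'$ once, so $\Delta_I\mapsto\Delta_I$.

\emph{Reduction} (R). The two choices of side give isotopic graphs, so suppose we delete the side $e$ with $\alpha(e)=1$, where $\alpha=\alpha_F$. Clearly $G'=G\setminus e$ is clean. On every interval $d=m$. So $\Phi_\alpha^{-1}$ is a bijection from the elements of $U_\alpha$ supported on webs on $G$ to all elements supported on webs on $G'$, and it takes $\Delta_I$ to $\Delta_I$. For another polygon $F_1$, the number $b=\omega(\alpha_{F_1},\alpha)$ is $1$ if $F_1$ contains $e$, and is at most $0$ otherwise. In both cases $\alpha_{F_1}+\max(b,0)\alpha$ is the vector of the corresponding polygon of $G'$, and Lemma \ref{lem:mutation}(b) applies.
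\end{proof}

\begin{cor}\label{cor:V}
For a covered graph $G$, the subspace $V_n(G)\subseteq\Lambda_n$ depends only on $y=\cP(G)$. Writing it as $V_n(y)$, we have $V_n(z)\subseteq V_n(y)$ whenever $z\subseteq y$.
\end{cor}
\begin{proof}
A component not meeting the boundary multiplies $\Rep(w)$ by a scalar. The scalar is $1$ when that component is labelled by $n$ times a matching. So such components can be discarded. The annihilator of $V_n(G)$ is the space of linear relations among the products $\Delta_{I_1}\cdots\Delta_{I_n}$, which is unchanged by Proposition \ref{prop:moves}. Now use (P1), and Lemma \ref{lem:fibres}(a) for the inclusion.
\end{proof}

\subsection{Deleting an edge}

\begin{lem}\label{lem:restrict}
If $G$ and $G\setminus e$ are both clean, then restriction of functionals takes $U_n(G)$ into $U_n(G\setminus e)$.
\end{lem}
\begin{proof}
Let $f\in U_n(G)$ and let $F$ be a polygon of $G\setminus e$. If $F$ is also a polygon of $G$, the label of $e$ is constant on lines in the direction $\alpha_F$, so the condition at $F$ restricts.

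Otherwise $e$ cuts $F$ into polygons $F_1,F_2$ of $G$. By Lemma \ref{lem:simple} they have no other side in common. Write $\alpha_i=\alpha_{F_i}$, numbered so that $\alpha_1(e)=1$. Then $\alpha_F=\alpha_1+\alpha_2$ and $\omega(\alpha_2,\alpha_1)=1$. Lemma \ref{lem:mutation}(b) gives $\Phi_{\alpha_1}^{-1}f\in U_{\alpha_F}$. The operator $\Phi_{\alpha_1}^{-1}$ is the identity plus terms which raise the label of $e$. So $f$ and $\Phi_{\alpha_1}^{-1}f$ agree where that label is $0$, and the condition at $F$ follows.
\end{proof}

\subsection{Removing one colour}
Define $\ev_I:\Lambda_n\to\Lambda_{n-1}$ by sending $[I_1,\dots,I_n]$ to $[I_2,\dots,I_n]$ if $I_1=I$, and to $0$ otherwise. This is one matrix entry of the Gel'fand--Tsetlin functor of \cite{Mor}.

\begin{lem}\label{lem:branch}
Let $G$ be reduced and contracted, with positroid $y$. Let $I=I(y)$ and $n\ge1$.
\begin{enumerate}
\item[(a)] $\ev_I V_n(y)=V_{n-1}(y)$, and $\ev_JV_n(y)=0$ for $J\notin y$.
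\item[(b)] If $f\in U_n(G)$ vanishes on every web with some label $0$, then $f=\Delta_Ih$ for some $h\in U_{n-1}(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be the matching of (P4), so that $\Delta_I=X^M$. By \eqref{eq:rep}, $\ev_I\Rep(w)$ is $q^{\omega(M,w)}\Rep(w-M)$ if $w-M$ is a web, and is $0$ otherwise. This gives the first part of (a), and the second is clear.

In (b), the element $h=X^{-M}f$ is supported on $(n-1)$-webs. By Lemma \ref{lem:flat}, $X^{-M}$ lies in each of the algebras $U_{\alpha_F}$. Hence so does $h$.
\end{proof}

\section{The kernel on a fixed graph}

\subsection{The theorems}
Now let $R$ be any commutative ring, $q\in R^\times$, and $n\ge1$.

\begin{thm}\label{thm:main}
For every covered graph $G$, the kernel of $\Rep:W_n(G)\to\Lambda_n$ is $K_n(G)$, and the image is a direct summand.
\end{thm}

\begin{thm}\label{thm:image}
\begin{enumerate}
\item[(a)] The image $V_n(G)$ depends only on $y=\cP(G)$, and increases with $y$. The rank of its part with boundary labels $\lambda$ is independent of $R\neq0$ and $q$. It is the dimension of the part of degree $n$ and weight $\lambda$ in the homogeneous coordinate ring of the complex positroid variety of $y$.
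\item[(b)] Let $G_1,\dots,G_s$ be covered graphs with $N$ boundary vertices. The kernel of the sum map $\bigoplus_iV_n(G_i)\to\Lambda_n$ is spanned by elements with $v$ in position $i$ and $-v$ in position $j$, where $v\in V_n(z)$ for a positroid $z\subseteq\cP(G_i)\cap\cP(G_j)$.
\end{enumerate}
\end{thm}

Both are proved in \S\ref{sec:proofs}. Two consequences are immediate.

\begin{cor}
For $R\ne0$, the $n$-webs on $G$ with boundary labels $\lambda$ have linearly independent images if and only if none of them has positive curvature at a polygon.
\end{cor}

\begin{cor}
Let $w$ be a closed web on $G$ and let $M$ be any matching of $G$. Then $w-\Rep(w)\cdot(nM)$ is a combination of Kekul\'e relations on $G$, where $nM$ is the web with label $n$ on $M$. So a closed web can be evaluated without adding any edge to its graph.
\end{cor}

\subsection{Examples, and two counterexamples}\label{sec:examples}
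A circle is a polygon with two sides and $m=d=n$, and its first relation is $w_1=[n]w_0$. For $n=3$, a square whose four outer edges have label $1$ has $m=1$ and $d=2$. Its one relation is $w_1=w_0+w_2$, which is Kuperberg's. For $n=4$, a hexagon with outer labels $1$ has $m=1$ and $d=3$, giving Kim's relation $w_3-w_2+w_1-w_0=0$. For two adjacent hexagons, Theorem \ref{thm:main} confirms for all $n$ what Morrison observed by computer for small $n$: every relation comes from one hexagon or the other.

Edges in no matching really must be erased. Take two concentric circles, each with two vertices, and join them by one edge. That edge always has label $0$. If we kept it, the region between the circles would be a face with six sides and curvature $2n-2n=0$, and nothing would evaluate the outer circle.

One might hope for the same theorem on any surface, with the skein module in place of $\Lambda_n$. This is false, even for a connected covered graph whose faces are all embedded hexagons. On a torus take two parallel essential cycles of length four. Across one complementary annulus, join the black vertices of the first cycle to the white vertices of the second. Across the other, join the black vertices of the second to the white vertices of the first. A web with label $0$ on all the joining edges is a pair of parallel loops with labels $a,b$. It has curvature $2n-2n=0$ at every hexagon, so it occurs in no Kekul\'e relation. Yet the webs $(a,b)$ and $(b,a)$ are isotopic.

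\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:image}}\label{sec:proofs}
We first work over a field $\kk\ni q^{1/2}$. For each positroid $y$ and each $n\ge1$, choose a complement $C_n(y)$ to $\sum_{z\subsetneq y}V_n(z)$ in $V_n(y)$. Then $V_n(y)=\sum_{z\subseteq y}C_n(z)$. We'll prove the following two statements together.
\begin{itemize}
\item[$(\mathrm A_n)$] $U_n(G)=A_n(G)$ for every clean graph $G$.
\item[$(\mathrm B_n)$] For fixed $k$ and $N$, the sum $\sum_yC_n(y)$ in $\Lambda_n$ is direct.
\end{itemize}
The statement $(\mathrm A_0)$ is trivial. For $(\mathrm B_1)$, note that $V_1(y)$ has basis $\{[I]:I\in y\}$, and that each singleton $\{I\}$ is a positroid. So $C_1(\{I\})=\kk[I]$, and all the other $C_1(y)$ vanish. The next two lemmas complete the induction.

\begin{lem}
For $n\ge2$, $(\mathrm A_{n-1})$ and $(\mathrm B_{n-1})$ imply $(\mathrm B_n)$.
\end{lem}
\begin{proof}
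We first show that, for every positroid $y$ and $I=I(y)$,
\begin{equation}\label{eq:pieri}
V_n(y)\cap\ker\ev_I\subseteq\sum_{z\subsetneq y}V_n(z).
\end{equation}
Take a reduced contracted graph $G$ with positroid $y$. Let $f\in A_n(G)$, viewed as a functional on $V_n(y)$, vanish on the right side. A web with a label $0$ lives on a proper subgraph, so $f$ vanishes on it by Lemma \ref{lem:fibres}(b). Lemma \ref{lem:branch}(b) and $(\mathrm A_{n-1})$ give $f\in\Delta_IA_{n-1}(G)$. So $f$ factors through $\ev_I$, and vanishes on the left side. This proves \eqref{eq:pieri}.

Suppose now that $\sum_yx_y=0$ with $x_y\in C_n(y)$ not all zero. Let $I$ be the lexicographically first of the sets $I(y)$ with $x_y\ne0$, and let $\mathcal Y=\{y:I(y)=I\}$. If $x_y\neq0$ and $y\notin\mathcal Y$, then $I\notin y$. Therefore
\[
\sum_{y\in\mathcal Y}\ev_I(x_y)=0,\qquad \ev_I(x_y)\in V_{n-1}(y)=\bigoplus_{z\subseteq y}C_{n-1}(z).
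\]
Choose $y\in\mathcal Y$ maximal with $x_y\ne0$, and consider a positroid $z$ with $z^I=y$, in the notation of (P5). Any $y'\in\mathcal Y$ containing $z$ contains $y$. So by maximality no other term of the sum has a component in $C_{n-1}(z)$. By $(\mathrm B_{n-1})$, neither does $\ev_I(x_y)$.

Every remaining $z\subseteq y$ has $z^I\subsetneq y$. Using Lemma \ref{lem:branch}(a),
\[
\ev_I(x_y)\in\sum_{y'\in\mathcal Y,\ y'\subsetneq y}V_{n-1}(y')=\ev_I\Bigl(\sum_{y'\in\mathcal Y,\ y'\subsetneq y}V_n(y')\Bigr).
\]
By \eqref{eq:pieri}, $x_y\in\sum_{z\subsetneq y}V_n(z)$. Since $x_y\in C_n(y)$, this forces $x_y=0$, a contradiction.
\end{proof}

\begin{lem}
For $n\ge1$, $(\mathrm A_{n-1})$ and $(\mathrm B_n)$ imply $(\mathrm A_n)$.
\end{lem}
\begin{proof}
We induct on $\cP(G)$, ordered by inclusion. By Proposition \ref{prop:moves} we may assume that $G$ is reduced and contracted. Let $f\in U_n(G)$.

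For each edge $e$, the graph $G\setminus e$ is clean by Lemma \ref{lem:deletion-clean}, and has a smaller positroid by Lemma \ref{lem:fibres}(b). By Lemma \ref{lem:restrict} and the inductive hypothesis, the restriction of $f$ to $G\setminus e$ factors through $\Rep$. So for every proper subgraph $H$ there is a unique functional $f_H$ on $V_n(\cP(H))$ such that
\[
f(w)=f_H(\Rep w)\qquad\text{for all $n$-webs $w$ on $H$.}
\]
If $H\subseteq H'$, then $f_{H'}$ restricts to $f_H$. By Lemma \ref{lem:fibres}(c), $f_H$ therefore depends only on $y=\cP(H)$; call it $f_y$. By Lemma \ref{lem:fibres}(a), $f_y$ is defined for all $y\subsetneq\cP(G)$, and it restricts to $f_z$ whenever $z\subseteq y$.

By $(\mathrm B_n)$ there is a functional $g$ on $\Lambda_n$ agreeing with $f_y$ on $C_n(y)$ for every $y\subsetneq\cP(G)$. It then agrees with $f_y$ on all of $V_n(y)$. So $f-g\circ\Rep\in U_n(G)$ vanishes on every web with a label $0$. By Lemma \ref{lem:branch}(b) and $(\mathrm A_{n-1})$, it lies in $\Delta_IA_{n-1}(G)$, where $I=I(\cP(G))$. Hence $f\in A_n(G)$.
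\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over $\kk$, the case of a clean graph is $(\mathrm A_n)$ together with Lemma \ref{lem:dual}.

Next let $G$ be connected and closed. Choose an edge on its outer face, and join each endpoint to a new boundary vertex. The result is clean and has the same polygons. The webs on $G$ are the webs on the new graph with label $0$ on both new edges. So $\Rep$ embeds $W_n(G)/K_n(G)$ in $\kk$. It is onto, because $\Rep(nM)=1$.

A general covered graph is a clean graph together with some closed components. The space $W_n/K_n$ is the tensor product of the corresponding spaces for these pieces, and $\Rep$ is the product of the corresponding maps. This proves the theorem over $\kk$. By extending scalars, it holds over every field.

Finally, work over $\Z[q^{\pm1}]$. The Kekul\'e relations lie in the kernel, since they do over the fraction field. So we have a map $W_n(G)/K_n(G)\to\Lambda_n$ from a finitely generated module to a finite free module, which is injective over every residue field. Such a map is split injective. Indeed, at each prime choose elements of the source lifting a basis over the residue field. They generate the localised source by Nakayama's lemma, and their images extend to a basis of the localised target. So the map is injective with projective cokernel. A split injection remains one after any change of base ring.
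\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
By the previous proof, $V_n(G)$ is obtained by base change from a direct summand over $\Z[q^{\pm1}]$. Inclusions between such summands can be tested over $\Q(q^{1/2})$, where Corollary \ref{cor:V} applies. The ranks can be computed at $q=1$ over $\mathbb C$. There $A(G)$ is the ring generated by the Pl\"ucker coordinates of (P2), which is the homogeneous coordinate ring of the positroid variety. This proves (a).

Over a field, $(\mathrm B_n)$ gives $V_n(G_i)=\bigoplus_{z\subseteq\cP(G_i)}C_n(z)$, compatibly for all $i$, and (b) follows. So over $\Z[q^{\pm1}]$, the quotient of $\bigoplus_iV_n(G_i)$ by the stated elements injects into $\Lambda_n$ over every residue field. We finish by the same splitting argument.
\end{proof}

\section{Connections with earlier work}\label{sec:earlier}

\subsection{Morrison's thesis}
The case of Theorem \ref{thm:main} with one polygon, over $\Q(q)$, is the description of the kernel on $\mathcal{AP}$ and on $\mathcal{AQ}$ in \cite[Theorem 5.3.2]{Mor}. The thesis also compares the two polygons with a given boundary, and Theorem \ref{thm:image}(b) is an analogue of that comparison for arbitrary graphs. Two ideas used here come from the thesis: passing to the annihilator of the relations, and inducting on $n$ by branching.

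\subsection{Presentations}
Any finite set of webs with a common boundary can be redrawn on one ladder, using isotopy and the $I=H$ and tag relations \cite[\S5]{CKM}. So Theorem \ref{thm:main} implies Morrison's conjecture, together with an integral form of it. Those are the theorems of \cite{CKM} and \cite{El}, and our proof uses neither. Fraser, Lam and Le \cite{FLL} gave another proof of the conjecture at $q=1$, using Postnikov's moves. Their duality between webs and dimer partition functions, including its restriction to positroid varieties, underlies the use of $A(G)$ here. A quantum dimer model is developed in \cite{DKOPT}.

In \cite{CKM} the Kekul\'e relations turn out to be redundant. Theorem \ref{thm:main} shows that one can drop the square-switch relations instead, since both kinds of square live on a ladder with three rungs. Grlj, Lei and Wagner \cite{GLW} categorify the Kekul\'e relations for one polygon, and give a simpler equivalent family of them. I claim no novelty for the shape of \eqref{eq:kekule}.

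\subsection{Cluster algebras and standard monomials}
The form $\omega$ is a version of the intersection form of Goncharov and Kenyon \cite{GK}. Lemma \ref{lem:mutation} follows the upper bound theorems of \cite{BFZ,BZ}, with mutation written as conjugation by a quantum dilogarithm as in \cite{FG}. For a reduced graph, at $q=1$ over $\mathbb C$, the equality $U(G)=A(G)$ is a close relative of the cluster structure on open positroid varieties \cite{GL,MS}. The recursion proving $(\mathrm B_n)$ is modelled on the standard monomial theory of projected Richardson varieties \cite{KLS2}. At $q=1$ over $\mathbb C$, that statement is essentially Lam's compatibility of positroid varieties with the canonical basis \cite{Lam}. As far as I know, the description of the kernel on an arbitrary graph is new even at $q=1$.

\section{Further questions}
\begin{itemize}
\item Find the right statement on surfaces. By \S\ref{sec:examples} one must at least add relations exchanging parallel loops. I do not know whether that is enough.
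\item Theorem \ref{thm:main} evaluates a closed web by solving a finite linear system on its own graph. It does not supply a confluent rewriting system. For which graphs do the Kekul\'e relations form one?
\item Describe the relations among the Kekul\'e relations at different faces, and lift Theorem \ref{thm:main} to foams, starting from \cite{GLW}.
\end{itemize}

\appendix
\section{The $q$-binomial calculations}

\begin{proof}[Proof of Lemma \ref{lem:mutation}]
Let $\widehat\cT$ be the algebra of formal sums $\sum f_aX^a$ supported in a set of the form (finite set)${}+\Z_{\ge0}\alpha$. The operators $\Phi_\alpha^{\pm1}$ act on it.

(a) First take coefficients in $\Q(q^{1/2})$, with $q$ an indeterminate. Let $\Psi(x)$ be the power series with constant term $1$ satisfying $\Psi(x)=(1+q^{-1}x)\Psi(q^{-2}x)$. If $m=\omega(\alpha,a)$, then $X^aX^\alpha=q^{-2m}X^\alpha X^a$, so
\[
\Psi(X^\alpha)\,X^a\,\Psi(X^\alpha)^{-1}=\frac{\Psi(X^\alpha)}{\Psi(q^{-2m}X^\alpha)}\,X^a.
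\]
On the line through $a$, left multiplication by $X^\alpha$ is $q^mY$. By \eqref{eq:P}, $\Psi(q^mY)/\Psi(q^{-m}Y)=P_m(Y)$ for either sign of $m$. Thus $\Phi_\alpha$ is conjugation by $\Psi(X^\alpha)$, and is multiplicative. Multiplicativity is an identity with coefficients in $\Z[q^{\pm1/2}]$, so it also holds over $\kk$.

An element $f\in\cT$ lies in $U_\alpha$ exactly when $\Phi_\alpha^{-1}f$ is a finite sum. Since $P_m$ is palindromic for $m\geq0$, it lies in $U_{-\alpha}$ exactly when $\Phi_\alpha f$ is a finite sum. So $U_\alpha=\cT\cap\Phi_\alpha\cT$ and $U_{-\alpha}=\cT\cap\Phi_\alpha^{-1}\cT$, which proves (a).

(b) Suppose first that $b\le0$. As $\alpha$ and $\beta$ are independent, each line in the direction $\beta$ meets the support of an element of $\widehat\cT$ in a finite set. So the divisibility conditions defining $U_\beta$ make sense in $\widehat\cT$, and define a subspace $\widehat U_\beta$ with $\widehat U_\beta\cap\cT=U_\beta$. We claim that
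\begin{equation}\label{eq:claim}
\Phi_\alpha^{\pm1}U_\beta\subseteq\widehat U_\beta.
\end{equation}

The space $U_\beta$ is spanned by the elements
\[
g_a=\sum_t\qb{\max(\omega(\beta,a),0)}{t}X^{a+t\beta},\qquad a\in L,
\]
which are defined over $\Z[q^{\pm1/2}]$. Since $b\le0$, the monomial $X^\alpha$ lies in the algebra $U_\beta$. Hence so does $X^{i\alpha}g_aX^{j\alpha}$ for all $i,j\ge0$. Over $\Q(q^{1/2})$ it follows that
\[
\Phi_\alpha^{\pm1}g_a=\Psi(X^\alpha)^{\pm1}\,g_a\,\Psi(X^\alpha)^{\mp1}\in\widehat U_\beta.
\]
The left side has coefficients in $\Z[q^{\pm1/2}]$, and each $P_m$ is monic with constant term $1$. So the divisibility on each line already holds over $\Z[q^{\pm1/2}]$, and it specialises to $\kk$. This proves \eqref{eq:claim}. For $f\in U_\alpha$, both $f$ and $\Phi_\alpha^{-1}f$ are finite sums. By \eqref{eq:claim}, one lies in $U_\beta$ if and only if the other does.

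Now suppose that $b>0$. The map $\sigma(a)=a+\omega(\alpha,a)\alpha$ is an automorphism of $L$ preserving $\omega$. On a line where $\omega(\alpha,\cdot)=m$, the operator $\Phi_{-\alpha}$ multiplies by
\[
P_{-m}(Y^{-1})=Y^mP_m(Y)^{-1},
\]
expanded in powers of $Y^{-1}$. So for $f\in U_\alpha$, the element $\Phi_{-\alpha}f$ is a finite sum, equal to $\sigma(\Phi_\alpha^{-1}f)$. Since $\omega(\beta,-\alpha)<0$, we can apply \eqref{eq:claim} with $-\alpha$ in place of $\alpha$, obtaining
\[
f\in U_\beta\iff\Phi_{-\alpha}f\in U_\beta\iff\Phi_\alpha^{-1}f\in U_{\sigma^{-1}\beta}.
\]
Finally $\sigma^{-1}\beta=\beta+b\alpha$.
\end{proof}

\end{document}
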